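\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\F}{\mathbb{F}}
\newcommand{\fil}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HH}{\mathit{HH}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\FD}{\operatorname{FD}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[The annular filtration and right-veering braids]{On the annular filtration of Khovanov homology and right-veering braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first step of the knot Floer filtration detects whether a monodromy is right-veering. We decide the corresponding question for the annular filtration of the Khovanov complex of a closed $n$-braid. The Hubbard--Saltz invariant $\kappa$ takes its least value $2$ on all braids that are not right-veering, and we prove that the converse holds only if $n=2$, or if $n=3$ and the characteristic is not $2$. Then we show that a braid with $\kappa=2$ has fractional Dehn twist coefficient at most $n-2$. This bound is attained whenever the characteristic divides $n-1$, and the value $n-3$ is attained over every field. We also give, for each prime $p$, a braid that has $\kappa=2$ in characteristic $p$ only.
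\end{abstract}

\maketitle

\section{Introduction and Statements of Results}

Plamenevskaya \cite{Pl1} associated to a braid $\beta\in B_n$ a cycle $\psi(\beta)$ in the Khovanov complex of its closure, whose homology class is an invariant of the transverse link represented by $\beta$. The braid axis puts a filtration on this complex, and $\psi(\beta)$ spans the bottom level. Hubbard and Saltz \cite{HS} defined a conjugacy invariant $\kappa(\beta)\in\{2,4,\dots\}\cup\{\infty\}$, which measures how far one has to go up in the filtration before $\psi(\beta)$ becomes a boundary. Baldwin and Grigsby \cite{BG} showed that $\psi(\beta)$ is a boundary if $\beta$ is not right-veering, and in fact $\kappa(\beta)=2$ for these braids \cite{HS}. The mere vanishing of $\psi$ does not characterize them; see \cite{Pl2,HL}. The same is true of the Heegaard Floer contact class, but there the filtration supplies the missing information. Baldwin, Ni and Sivek \cite{BNS} proved that the monodromy of a fibered knot fails to be right-veering if and only if the contact class is a boundary in the next-to-bottom level of the Alexander filtration. This leads to the question whether the condition $\kappa=2$ characterizes the braids that are not right-veering and, if it does not, how much positive twisting it allows. These are the questions treated in this paper.

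We work over an arbitrary field $\F$ of characteristic $p\geq0$, and we always assume $n\geq2$. For $a<n$, we view $B_a$ as the subgroup of $B_n$ generated by $\sigma_1,\dots,\sigma_{a-1}$. We write $\Delta_n^2$ for the positive full twist in $B_n$, and $\FD(\beta)$ for the fractional Dehn twist coefficient of $\beta$.

\begin{theorem}\label{detect}
The statement ``an $n$-braid $\beta$ is right-veering if and only if $\kappa(\beta)>2$'' is true when $n=2$, and when $n=3$ and $p\neq2$. It is false in all other cases.
\end{theorem}

The failure grows linearly with the number of strands.

\begin{theorem}\label{bound}
Let $n\geq3$. If $\beta\in B_n$ and $\kappa(\beta)=2$, then
\[
\FD(\beta)\leq n-2.
\]
If $n-1=0$ in $\F$, then equality holds for some $\beta$ with $\kappa(\beta)=2$. Over every field, there is a $\beta\in B_n$ with $\kappa(\beta)=2$ and $\FD(\beta)=n-3$.
\end{theorem}

\begin{remark}
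Thus $n-2$ is the best bound that is valid for all fields, and it is the best bound over $\mathbb{Z}/2$ for every odd $n$. When $n-1\neq0$ in $\F$ and $n\geq4$, we only show that the best bound lies in $[n-3,n-2]$.
\end{remark}

Both theorems come from a complete analysis of the braids in which a positive twist on all strands competes with a negative twist on some of them.

\begin{theorem}\label{family}
Let $2\leq a<n$ and $m\geq1$. Consider the condition
\begin{equation}\label{star}
m(n-a)<a-1,\qquad\text{or}\qquad m(n-a)=a-1\ \text{ and }\ a=0\text{ in }\F .
\end{equation}
\begin{enumerate}
\item If \eqref{star} fails, then $\kappa(\Delta_n^{2m}\beta)>2$ for every $\beta\in B_a$.
\item If \eqref{star} holds and $k\geq0$, then $\kappa(\Delta_n^{2m}\Delta_a^{-2k})=2$ if and only if $k(a-1)>m(n-1)$.
\end{enumerate}
\end{theorem}

For example, the right-veering braid $\Delta_4^2\Delta_3^{-4}$ has $\kappa=2$ over every field. The second alternative in \eqref{star} shows that $\kappa$ is sensitive to every prime.

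\begin{corollary}\label{char}
Let $q$ be a prime. Then the $(q+1)$-braid $\Delta_{q+1}^{2q-2}\Delta_q^{-2q-2}$ has $\kappa=2$ if and only if $p=q$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{family} with $n=q+1$, $a=q$, $m=q-1$ and $k=q+1$.
\end{proof}

There are also counterexamples that close up to knots.

\begin{corollary}\label{knots}
For every $n\geq5$, there is a right-veering $n$-braid $\beta$ whose closure is a knot, such that $\FD(\beta)\geq n-4$ and $\kappa(\beta)=2$ over every field.
\end{corollary}

Our proofs use the braid group action on the derived category of the zigzag algebra, due to Khovanov and Seidel \cite{KS} and Rouquier and Zimmermann \cite{RZ}. We show that $\kappa(\beta)>2$ exactly when there is a map from the bimodule complex of $\beta$ to the identity bimodule that is invertible modulo projective bimodules. This is close in spirit to the work of Auroux, Grigsby and Wehrli \cite{AGW}, who identified the next-to-extremal part of annular Khovanov homology with the Hochschild homology of the Khovanov--Seidel bimodules. For a full twist, such a map is a periodicity class in Hochschild cohomology, and the main point is to decide when this class survives restriction to fewer strands. We do so by passing to Nakayama algebras, following Rickard \cite{Ri}. Their Hochschild cohomology was computed by Erdmann and Holm \cite{EH}; we derive what we need in a form that is compatible with restriction. The use of the Dehornoy order to reduce a bound on $\FD$ to a single family of braids is as in the work of Feller and Hubbard \cite{FH} and Feller \cite{Fe}.

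Section \ref{annular} translates the condition $\kappa>2$ into the language of bimodules. In Section \ref{periodicity}, we compute the restrictions of the periodicity classes. Theorem \ref{family} is proved in Section \ref{twists}. Theorems \ref{detect} and \ref{bound} and Corollary \ref{knots} are proved in Section \ref{veering}.

\section{The Annular Filtration and the Zigzag Algebra}\label{annular}

\subsection{The invariant $\kappa$}
Fix a word for $\beta\in B_n$, with exponent sum $w$, and draw its closure in an annulus. Let $C(\beta)$ be the Khovanov complex \cite{Kh} of this diagram over $\F$. It is built from the Frobenius algebra $\F[x]/(x^2)$, whose comultiplication is $1\mapsto1\otimes x+x\otimes1$, $x\mapsto x\otimes x$. A generator is a resolution whose circles are labeled by $1$ or $x$. The differential goes from the oriented smoothing to the cup-cap smoothing at a positive crossing, and in the opposite direction at a negative crossing. The oriented resolution has cohomological degree $0$. A generator of cohomological degree $h$ has quantum degree
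\[
w+h+\#\{\text{circles labeled }1\}-\#\{\text{circles labeled }x\}.
\]
Its annular degree is the number of essential circles labeled $1$ minus the number of essential circles labeled $x$. The generators of annular degree at most $j$ span a subcomplex $\fil_j$.

The cycle $\psi(\beta)$ is the oriented resolution with all $n$ circles labeled $x$. It has quantum degree $w-n$, and spans $\fil_{-n}$.

\begin{definition}[\cite{HS}]
$\kappa(\beta)=n+\min\{j~|~\psi(\beta)\text{ is a boundary in }\fil_j\}$, where the minimum of the empty set is $\infty$.
\end{definition}

So $\kappa(\beta)=2$ if and only if $\psi(\beta)$ is a boundary in $\fil_{2-n}$. Proposition \ref{criterion} below shows in particular that, over any field, this condition does not depend on the word. It is also unchanged by field extensions. From now on, we assume that $\F$ is algebraically closed.

\subsection{Stable isomorphisms}\label{stable}
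Let $A$ be a finite dimensional symmetric $\F$-algebra that is connected and not semisimple. Its center is a local ring. Projective $A$-bimodules are injective, and $A$ is an indecomposable non-projective bimodule. Denote by $\D(A)$ the bounded derived category of finite dimensional $A$-bimodules, so that
\[
\HH^d(A)=\Hom_{\D(A)}(A[-d],A).
\]
By \cite[Theorem 2.1]{Ri}, the quotient of $\D(A)$ by the bounded complexes of projective bimodules is the stable category of bimodules, in which maps factoring through a projective bimodule are set to zero.

\begin{definition}
A morphism in $\D(A)$ is a \emph{stable isomorphism} if it becomes invertible in the stable category.
\end{definition}

We will use the following standard facts.
\begin{enumerate}
\item[(S1)] For bimodules $M$ and $M'$, the map from $\Ext^d(M,M')$ to the stable morphisms $M\to M'[d]$ is bijective if $d>0$ and surjective if $d=0$.
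\item[(S2)] A central element $c$ of $A$ is a stable isomorphism $A\to A$ if and only if it is a unit.
\item[(S3)] If $d>0$ and $f\in\HH^d(A)$ is a stable isomorphism, then $f$ is not nilpotent, and every element of $\HH^d(A)$ is of the form $cf$ with $c$ central in $A$.
\end{enumerate}
Here (S3) follows from (S1) and the fact that $A\neq0$ in the stable category.

\subsection{Complexes associated to braids}
The zigzag algebra $Z=Z_n$ has a basis consisting of orthogonal idempotents $e_i$, elements $p_{ij}\in e_iZe_j$ for $|i-j|=1$, and elements $x_i\in e_iZe_i$, where $1\leq i,j\leq n-1$. These have degrees $0$, $1$ and $2$. We have $p_{ij}p_{ji}=x_i$, and all other products of two basis elements of positive degree are zero. In particular, $Z_2=\F[x_1]/(x_1^2)$. The algebra $Z$ is symmetric, with trace $\tau$ equal to $1$ on each $x_i$ and to $0$ on the other basis elements. Its center is spanned by $1,x_1,\dots,x_{n-1}$.

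Let $U_i=Ze_i\otimes e_iZ$. Let $\mu_i:U_i\to Z$ be the multiplication, and let $\delta_i:Z\to U_i$ be the bimodule map with
\[
\delta_i(1)=e_i\otimes x_i+x_i\otimes e_i+\sum_{|j-i|=1}p_{ji}\otimes p_{ij}.
\]
Define
\[
R_{\sigma_i}=(Z\xrightarrow{\delta_i}U_i),\qquad R_{\sigma_i^{-1}}=(U_i\xrightarrow{\mu_i}Z),
\]
with $Z$ in cohomological degree $0$. In $R_{\sigma_i}$, we lower the internal degrees of $U_i$ by $2$, so that both differentials preserve the internal degree. For a braid word $\beta$, let $R_\beta$ be the tensor product over $Z$ of the complexes of its letters. It has one summand $Z$, in degree $0$, and all its other summands are projective bimodules. All terms are projective as left and as right modules. Hence tensoring with $R_\beta$ on either side defines a functor on $\D(Z)$, which preserves stable isomorphisms.

\begin{theorem}[{\cite[Section 4]{RZ}; see also \cite{KS}}]\label{action}
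Up to isomorphism in $\D(Z)$, the complex $R_\beta$ depends only on the braid $\beta\in B_n$. Moreover,
\[
R_{\Delta_n^2}\cong Z[-2(n-1)].
\]
\end{theorem}

For a positive word $\gamma$, the degree $0$ term of $R_\gamma$ is $Z$, and there are no terms of negative degree. We denote by
\[
\nu_\gamma:R_\gamma\to Z
\]
the projection onto this term. It is a chain map and a stable isomorphism.

\subsection{A criterion for $\kappa>2$}
For a bimodule $M$, write $\overline{M}=M/[Z,M]$. The space $\overline{Z}$ has a basis consisting of the classes of the $e_i$ and the common class $\bar x$ of the $x_i$.

\begin{lemma}\label{cube}
The part of $\fil_{2-n}\subset C(\beta)$ of quantum degree $w-n$ is isomorphic, as a complex, to the part of $\overline{R_\beta}$ of internal degree $2$. The isomorphism takes $\psi(\beta)$ to $\pm\bar x$.
\end{lemma}

\begin{proof}
Both complexes are total complexes of commutative cubes, whose vertices correspond to the sets of crossings that receive the cup-cap smoothing. Different choices of signs on a cube give isomorphic total complexes, so it is enough to compare the cubes.

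At the empty set, the two spaces in question are spanned by $\psi(\beta)$ and by $\bar x$. Consider a non-empty set of crossings, and let $i_1,\dots,i_r$ be their indices in cyclic order. The summand of $\overline{R_\beta}$ at this vertex is
\begin{equation}\label{cyclic}
e_{i_1}Ze_{i_2}\otimes e_{i_2}Ze_{i_3}\otimes\cdots\otimes e_{i_r}Ze_{i_1}.
\end{equation}
The resolution is the annular closure of the Temperley--Lieb diagram $E_{i_1}\cdots E_{i_r}$. It has at most $n-2$ essential circles. A generator at this vertex lies in $\fil_{2-n}$ if and only if there are exactly $n-2$ of them and all are labeled $x$.

If two cyclically consecutive indices differ by more than $1$, then \eqref{cyclic} is zero. In this case some spanning arc of the annulus meets the resolution in $n-4$ points, so the vertex contributes nothing to $\fil_{2-n}$ either. Otherwise, the planar isotopies $E_iE_{i\pm1}E_i=E_i$ and $E_iE_i=E_i\sqcup\bigcirc$ show that there are $n-2$ essential circles, together with one inessential circle for each pair of equal consecutive indices. We match the labels $1,x$ of such a circle with the basis $e_i,x_i$ of the corresponding factor of \eqref{cyclic}. Each remaining factor is spanned by some $p_{ij}$. This identifies the contribution of the vertex to $\fil_{2-n}$ with \eqref{cyclic}.

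Suppose that $r_+$ of the $r$ crossings are positive, and that there are $s$ inessential circles, of which $t$ are labeled $x$. The internal degree is $d=(r-s)+2t-2r_+$, and the quantum degree is
\[
w+(2r_+-r)+(s-2t)-(n-2)=w-n+2-d.
\]
So quantum degree $w-n$ corresponds to internal degree $2$.

Now consider an edge that adds or removes a crossing with index $i$. If one end is the empty set, then, in the degrees under consideration, the other end is spanned by $x_i$. The map towards the empty set is $x_i\mapsto\bar x$ in one cube and $x_i\mapsto\psi(\beta)$ in the other. The map away from it is zero in both. If neither end is empty, let $j$ and $k$ be the indices of the two cyclic neighbors of the crossing. We may assume that both ends are non-zero, which leaves three cases.
\begin{enumerate}
\item $j=i=k$. Two inessential circles merge, or one splits into two. The maps $\mu_i$ and $\delta_i$ induce the multiplication and the comultiplication of $e_iZe_i=\F[x]/(x^2)$.
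\item Exactly one of $j,k$ equals $i$, say $j$. An inessential circle merges with, or splits off from, an essential circle labeled $x$. The map $\mu_i$ induces $e_i\otimes p_{ik}\mapsto p_{ik}$ and $x_i\otimes p_{ik}\mapsto0$, and $\delta_i$ induces $p_{ik}\mapsto x_i\otimes p_{ik}$.
\item $j=k=i\pm1$. An inessential circle splits off from, or merges with, an essential circle labeled $x$. The map $\mu_i$ induces $p_{ji}\otimes p_{ij}\mapsto x_j$, and $\delta_i$ induces $e_j\mapsto p_{ji}\otimes p_{ij}$ and $x_j\mapsto0$.
\end{enumerate}
In each case these are Khovanov's maps.
\end{proof}

\begin{proposition}\label{criterion}
$\kappa(\beta)>2$ if and only if there is a stable isomorphism $R_\beta\to Z$ in $\D(Z)$.
\end{proposition}

\begin{proof}
Since $Z$ is symmetric, $f\mapsto\tau\circ f$ is a bijection from the bimodule maps $M\to Z$ to the linear functionals on $\overline{M}$. For graded $M$, maps of internal degree $0$ correspond to functionals on the part of degree $2$. By Lemma \ref{cube}, $\kappa(\beta)>2$ if and only if the degree $2$ part of $\overline{R_\beta^0}$ has a functional that vanishes on boundaries but not on $\bar x$. Equivalently, there is a chain map of bimodules $f:R_\beta\to Z$ of internal degree $0$ whose restriction $f|_Z$ to the summand $Z$ is a non-zero scalar. The degree $0$ component of any chain map is a chain map. So we may drop the condition on the degree, and ask only that $f|_Z$ be a central unit. All other summands of $R_\beta$ are projective, so by (S2) this says that $f$ is a stable isomorphism.

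It remains to see that every morphism $R_\beta\to Z$ in $\D(Z)$ is represented by a chain map. Filter $R_\beta$ by its terms. The projective summands contribute nothing to the cone of
\[
\Hom^\bullet(R_\beta,Z)\to\operatorname{RHom}(R_\beta,Z),
\]
so the cohomology of this cone is $\HH^j(Z)$ in degrees $j\geq1$, and zero in degrees $j\leq0$. Hence the map is bijective on $H^0$.
\end{proof}

We will not need the internal grading again.

\begin{corollary}\label{monoid}
The braids with $\kappa>2$ form a submonoid of $B_n$ that is closed under conjugation and contains all $\sigma_i$. In particular, inserting a positive generator into a word preserves the condition $\kappa>2$, and inserting a negative generator preserves the condition $\kappa=2$.
\end{corollary}

\begin{proof}
Given stable isomorphisms $R_\alpha\to Z$ and $R_\beta\to Z$, the composition $R_\alpha\otimes_ZR_\beta\to R_\beta\to Z$ is one too. For any braid $\gamma$, tensoring $R_\beta\to Z$ with $R_\gamma$ and $R_{\gamma^{-1}}$ gives a stable isomorphism $R_{\gamma\beta\gamma^{-1}}\to Z$. For $\sigma_i$, use $\nu_{\sigma_i}$. Finally, inserting $\sigma_i$ into a word amounts to multiplying by a conjugate of $\sigma_i$.
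\end{proof}

\section{Restriction of Periodicity Classes}\label{periodicity}

In this section and the next, we fix $2\leq a<n$ and put
\[
e=e_1+\cdots+e_{a-1},\qquad Z'=eZe=Z_a.
\]
The exact functor $M\mapsto eMe$ gives a functor $\D(Z)\to\D(Z')$, which we call restriction. It induces a ring homomorphism $\HH^\ast(Z)\to\HH^\ast(Z')$, $f\mapsto efe$. If Hochschild cohomology is computed by the bar resolution relative to the span of the $e_i$, then this homomorphism is the restriction of cochains to $Z'$. Indeed, the bar resolution of $Z'$ is contained in the restriction of that of $Z$, and both resolve $Z'$.

\begin{proposition}\label{restriction}
Let $m\geq1$, and let $f\in\HH^{2m(n-1)}(Z)$ be a class that is not nilpotent. Then $efe\neq0$ if and only if \eqref{star} holds. In particular, $efe$ is always nilpotent.
\end{proposition}

The last assertion follows by applying the first one to a high power of $f$.

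\subsection{Nakayama algebras}
Let $r=n-1$ and $r'=a-1$. Let $\Gamma$ be the path algebra of the oriented cycle with $r$ vertices, and let $\pi\in\Gamma$ be the sum of the arrows. Then $\pi^j\Gamma=\Gamma\pi^j$ is spanned by the paths of length at least $j$, and $z=\pi^r$ is a central element that is not a zero divisor. Put
\[
I=\pi^{r+1}\Gamma=z\pi\Gamma,\qquad N=\Gamma/I.
\]
The algebra $N$ is symmetric. Let $\varepsilon$ be a sum of $r'$ distinct vertex idempotents. Then $\Gamma'=\varepsilon\Gamma\varepsilon$ is the path algebra of the oriented cycle with $r'$ vertices. Define $\pi'$, $z'$, $I'$ and $N'$ for $\Gamma'$ in the same way. We have $z'=\varepsilon z$, and $\varepsilon(\pi\Gamma)\varepsilon=\pi'\Gamma'$ is the span of the non-constant paths in $\Gamma'$. Therefore
\begin{equation}\label{ideals}
\varepsilon I\varepsilon=I',\qquad\varepsilon N\varepsilon=N'.
\end{equation}

\begin{lemma}\label{transfer}
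For a suitable $\varepsilon$, there are isomorphisms of graded rings $\HH^\ast(Z)\cong\HH^\ast(N)$ and $\HH^\ast(Z')\cong\HH^\ast(N')$ that commute with the restriction maps.
\end{lemma}

\begin{proof}
The algebra $Z$ is the Brauer tree algebra of a line with $r$ edges, and $N$ is that of a star with $r$ edges, both with multiplicity one. Let $P_i=e_iZ$, and let
\[
T_i=(P_1\to P_2\to\cdots\to P_i),\qquad1\leq i\leq r,
\]
where $P_1$ has degree $0$ and the maps are multiplications by the $p_{j+1,j}$. Rickard \cite[Theorem 4.2 and its proof]{Ri} showed that $\bigoplus_iT_i$ is a tilting complex with endomorphism algebra $N$. Let $\varepsilon$ be the projection onto $\bigoplus_{i\leq r'}T_i$. Note that $T_1,\dots,T_{r'}$ and $P_1,\dots,P_{r'}$ generate the same triangulated subcategory.

We use the following properties of the Hochschild cohomology of differential graded categories; see \cite[Section 5.4]{Ke}. Restriction of cochains to a full subcategory induces a ring homomorphism. It is an isomorphism if the subcategory generates the same triangulated category. Quasi-equivalent categories have isomorphic Hochschild cohomology, compatibly with restriction.

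Let $\mathcal A$ be the differential graded category of complexes of $Z$-modules with objects $P_i$ and $T_i$ for $i\leq r$, and let $\mathcal A'$ be its full subcategory on the objects with $i\leq r'$. Restricting to the $P_i$ identifies $\HH^\ast(\mathcal A)\to\HH^\ast(\mathcal A')$ with $\HH^\ast(Z)\to\HH^\ast(Z')$. The morphism complexes between the $T_i$ have cohomology in degree $0$ only, so, by truncation, the subcategory on the $T_i$ is quasi-equivalent to its cohomology. Hence restricting to the $T_i$ identifies the same map with $\HH^\ast(N)\to\HH^\ast(N')$.
\end{proof}

\subsection{An explicit periodicity class}
Let $E\subset\Gamma$ be the span of the vertices and $V$ the span of the arrows. We use Hochschild cochains relative to $E$. The paths not in $I$ form a basis of $N$. For two composable paths $b,c$ in this basis, define
\[
\chi(b,c)=\begin{cases}bc\in I/I^2&\text{if }bc\in I,\\0&\text{otherwise,}\end{cases}
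\]
where $bc$ is the product in $\Gamma$. This is the $2$-cocycle of the square-zero extension $\Gamma/I^2\to N$. Multiplication identifies the $j$-th tensor power of $I/I^2$ over $N$ with $I^j/I^{j+1}$. So the $j$-th cup power of $\chi$ is given by
\begin{equation}\label{cup}
\chi^j(b_1,\dots,b_{2j})=\begin{cases}b_1b_2\cdots b_{2j}\in I^j/I^{j+1}&\text{if }b_{2i-1}b_{2i}\in I\text{ for all }i,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{chi}
For $j\geq1$, the class $\chi^j:N[-2j]\to I^j/I^{j+1}$ is a stable isomorphism.
\end{lemma}

\begin{proof}
Let $\partial:\Gamma\to N\otimes_EV\otimes_EN$ be the $E$-linear derivation with $\partial v=1\otimes v\otimes1$ for $v\in V$. Tensoring the resolution $0\to\Gamma\otimes_EV\otimes_E\Gamma\to\Gamma\otimes_E\Gamma\to\Gamma\to0$ with $N$ on both sides, and using $\operatorname{Tor}_1^\Gamma(N,N)=I/I^2$, we get the usual exact sequence
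\[
0\to I/I^2\xrightarrow{\partial}N\otimes_EV\otimes_EN\to N\otimes_EN\to N\to0.
\]
There is a comparison map from the bar resolution to this sequence that sends $[b]$ to $\pm\partial b$ for each path $b\notin I$. By the Leibniz rule, it sends $[b|c]$ to $\pm\chi(b,c)$. So the sequence represents $\pm\chi$. Its middle terms are projective, which proves the lemma for $j=1$. The bimodule $I/I^2$ is free of rank one on each side, so tensoring with it preserves stable isomorphisms. Up to sign, $\chi^j$ is a composition of $j$ morphisms of the form $\id\otimes\chi$.
\end{proof}

Now let $j=mr$. Then $I^j=z^{m(r+1)}\Gamma$, and division by the central element $z^{m(r+1)}$ is a bimodule isomorphism $I^j/I^{j+1}\cong N$. Let
\[
\omega=z^{-m(r+1)}\chi^j\in\HH^{2mr}(N).
\]
By Lemma \ref{chi}, it is a stable isomorphism.

Let $\chi'$ be the analogue of $\chi$ for $N'$. By \eqref{ideals}, the condition in \eqref{cup} is the same for $\chi$ and $\chi'$ when all $b_i$ lie in $\Gamma'$. So
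\begin{equation}\label{theta}
\varepsilon\omega\varepsilon=\theta\circ(\chi')^j,
\end{equation}
where $\theta:(I')^j/(I')^{j+1}\to N'$ is induced by division by $(z')^{m(r+1)}$. The ideal $(I')^j$ is generated by $(\pi')^{j(r'+1)}$, and
\[
j(r'+1)-m(r+1)r'=m(r-r')=m(n-a).
\]
Write $\ell=m(n-a)$. Then, up to an isomorphism of its source, $\theta$ is the map
\[
\theta_\ell:(\pi')^\ell\Gamma'/(\pi')^\ell I'\to N'
\]
induced by the inclusion $(\pi')^\ell\Gamma'\subset\Gamma'$.

\begin{lemma}\label{factor}
The map $\theta_\ell$ factors through a projective $N'$-bimodule if and only if $\ell>a-1$, or $\ell=a-1$ and $a\neq0$ in $\F$.
\end{lemma}

\begin{proof}
Only $\Gamma'$ occurs in this proof, so we drop the primes. The vertices are $\varepsilon_i$, $i\in\mathbb Z/(a-1)$, numbered so that $\pi\varepsilon_i=\varepsilon_{i+1}\pi$. We have $z=\pi^{a-1}$ and $N=\Gamma/\pi^a\Gamma$. If $\ell\geq a$, then $\theta_\ell=0$. Assume $\ell\leq a-1$.

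A bimodule map to $N$ factors through a projective if and only if it lifts along the multiplication $\mu:N\otimes_EN\to N$. Suppose that $\theta_\ell$ lifts, and let $v$ be the image of $\pi^\ell$ under the lift. Then
\begin{equation}\label{lift}
\pi v=v\pi,\qquad\mu(v)=\pi^\ell.
\end{equation}
These equations are homogeneous for the grading by path length, so we may assume that $v$ has degree $\ell$. We have $N\otimes_EN=\bigoplus_iN\varepsilon_i\otimes\varepsilon_iN$. The correspondence $\pi^s\varepsilon_i\otimes\varepsilon_i\pi^t\leftrightarrow X^sY^t$ identifies each summand with $\F[X,Y]/(X^a,Y^a)$, and turns left and right multiplication by $\pi$ into multiplication by $X$ and $Y$. The annihilator of $X-Y$ in this ring is zero in degrees below $a-1$. In degree $a-1$, it is spanned by the element corresponding to
\[
h_i=\sum_{s=0}^{a-1}\pi^s\varepsilon_i\otimes\varepsilon_i\pi^{a-1-s}.
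\]
So \eqref{lift} has no solution if $\ell<a-1$.

If $\ell=a-1$, then $v=\sum_ic_ih_i$ with $c_i\in\F$. As $s$ runs from $0$ to $a-1$, the index $i+s$ takes the value $i$ twice and every other value once. Hence
\[
\mu(h_i)=\sum_{s=0}^{a-1}\varepsilon_{i+s}z=z+\varepsilon_iz.
\]
The equation $\mu(v)=z$ becomes $c_k+\sum_ic_i=1$ for all $k$. So all $c_k$ are equal to some $c$ with $ac=1$, and $a\neq0$ in $\F$. Conversely, suppose that $a\neq0$ in $\F$. The element $v=a^{-1}\sum_ih_i$ commutes with $\pi$ and with all $\varepsilon_k$, hence with $N$. The source $z\Gamma/zI$ of $\theta_{a-1}$ is isomorphic to $N$, with $z$ corresponding to $1$. So $z\mapsto v$ defines a lift.
\end{proof}

\begin{proof}[Proof of Proposition \ref{restriction}]
By Lemma \ref{transfer}, we may replace $Z$ and $Z'$ by $N$ and $N'$. By (S3), $f=c\,\omega$ for some central $c\in N$. Since $f$ is not nilpotent, $c$ is a unit. So the restriction of $f$ vanishes if and only if that of $\omega$ does. By (S1), \eqref{theta} and Lemma \ref{chi} for $N'$, this happens if and only if $\theta_\ell$ is zero in the stable category. By Lemma \ref{factor}, this is the negation of \eqref{star}.
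\end{proof}

\section{Full Twists}\label{twists}

\subsection{Restricting to fewer strands}
For a word $\gamma$ in $B_a$, write $R'_\gamma$ for its complex of $Z'$-bimodules. If $\gamma$ is positive, write $\nu'_\gamma:R'_\gamma\to Z'$ for the projection. Directly from the definitions, $eR_\gamma e=R'_\gamma$ and $e\nu_\gamma e=\nu'_\gamma$.

\begin{lemma}\label{local}
Let $\alpha\in B_n$, and let $\gamma$ be a positive word in $B_a$. Then $\kappa(\alpha\gamma^{-1})>2$ if and only if there is a stable isomorphism $f:R_\alpha\to Z$ such that $efe$ factors through $\nu'_\gamma$ in $\D(Z')$.
\end{lemma}

\begin{proof}
By Proposition \ref{criterion} and Theorem \ref{action}, $\kappa(\alpha\gamma^{-1})>2$ if and only if there is a stable isomorphism $R_\alpha\to R_\gamma$. Since $\nu_\gamma$ is a stable isomorphism, this means that some stable isomorphism $f:R_\alpha\to Z$ factors through $\nu_\gamma$.

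There is an exact triangle
\[
R_\gamma\xrightarrow{\nu_\gamma}Z\xrightarrow{\iota}K\to R_\gamma[1],
\]
where $K[-1]$ is the part of $R_\gamma$ in positive degrees. So $f$ factors through $\nu_\gamma$ if and only if $\iota f=0$, and $efe$ factors through $\nu'_\gamma$ if and only if $e(\iota f)e=0$. It suffices to show that restriction
\[
\Hom_{\D(Z)}(R_\alpha,K)\to\Hom_{\D(Z')}(eR_\alpha e,eKe)
\]
is bijective. Each term of $K$ is a direct sum of bimodules $Ze_i\otimes e_jZ$ with $i,j<a$. These are injective, and so are their restrictions $Z'e_i\otimes e_jZ'$. Thus both groups are computed by chain maps up to homotopy. For any bimodule $M$, composition with $\tau\otimes\tau$ identifies both
\[
\Hom(M,Ze_i\otimes e_jZ)\qquad\text{and}\qquad\Hom(eMe,Z'e_i\otimes e_jZ')
\]
with the dual space of $e_iMe_j$. So restriction is an isomorphism of Hom complexes.
\end{proof}

\begin{corollary}\label{zero}
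If there is a stable isomorphism $f:R_\alpha\to Z$ with $efe=0$, then $\kappa(\alpha\beta)>2$ for every $\beta\in B_a$.
\end{corollary}

\begin{proof}
For negative words $\beta$, this follows from Lemma \ref{local}. Any word is obtained from a negative one by inserting positive generators, so Corollary \ref{monoid} gives the general case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{family}]
Let $\alpha=\Delta_n^{2m}$ and $d=2m(n-1)$. By Theorem \ref{action}, $R_\alpha\cong Z[-d]$. There is a stable isomorphism $f:R_\alpha\to Z$, namely $\nu_\alpha$, and every such $f$ is a class in $\HH^d(Z)$ that is not nilpotent.

If \eqref{star} fails, then $efe=0$ by Proposition \ref{restriction}, and (1) follows from Corollary \ref{zero}.

Suppose that \eqref{star} holds. Let $\gamma=\Delta_a^{2k}$ and $d'=2k(a-1)$. By Theorem \ref{action} for $Z'$, we have $R'_\gamma\cong Z'[-d']$. If $d'>d$, then every morphism $Z'[-d]\to Z'[-d']$ is zero, while $efe\neq0$ for every choice of $f$. So $efe$ never factors through $\nu'_\gamma$, and $\kappa(\alpha\gamma^{-1})=2$ by Lemma \ref{local}.

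If $d'\leq d$, then by (S1) the stable morphism $(\nu'_\gamma)^{-1}\circ efe$ is the image of some $g:Z'[-d]\to Z'[-d']$ in $\D(Z')$. The classes $\nu'_\gamma g$ and $efe$ in $\HH^d(Z')$ agree in the stable category, so they are equal by (S1). Thus $\kappa(\alpha\gamma^{-1})>2$.
\end{proof}

\subsection{One more crossing}
Theorem \ref{family} shows that, when $n-1=0$ in $\F$, the twist $\Delta_n^{2(n-2)}$ can be overcome by a braid on $n-1$ strands. We now show that a single positive crossing on the last strand prevents this.

\begin{proposition}\label{extra}
Let $n\geq3$. Then $\kappa(\Delta_n^{2(n-2)}\sigma_{n-1}\beta)>2$ for every $\beta\in B_{n-1}$.
\end{proposition}

\begin{proof}
Take $a=n-1$ and $d=2(n-1)(n-2)$. By Theorem \ref{action}, the positive braids $\Delta_n^{2(n-2)}$ and $\Delta_{n-1}^{2(n-1)}$ give stable isomorphisms
\[
f:Z[-d]\to Z,\qquad f':Z'[-d]\to Z'.
\]
By (S3), $efe=cf'$ for some central $c\in Z'$. By Proposition \ref{restriction}, $efe$ is nilpotent. So $c$ is not a unit, and is therefore a linear combination of $x_1,\dots,x_{n-2}$.

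In $Z'$, the central elements
\[
\mu_i\delta_i(1)=x_{i-1}+2x_i+x_{i+1},\qquad2\leq i\leq n-2,
\]
factor through projective bimodules, where $x_{n-1}$ is to be read as $0$. By (S1), they annihilate $\HH^d(Z')$. Using them for $i=2,3,\dots,n-2$ in turn, we can eliminate $x_1,\dots,x_{n-3}$ from $c$. Thus
\[
efe=\lambda x_{n-2}f'\qquad\text{for some }\lambda\in\F.
\]

Write $\sigma=\sigma_{n-1}$. The bimodule $eU_{n-1}e$ is one-dimensional, spanned by $p_{n-2,n-1}\otimes p_{n-1,n-2}$. The differential $Z'\to eU_{n-1}e$ of $eR_\sigma e$ sends $e_{n-2}$ to this element and kills all other basis elements of $Z'$. So $eR_\sigma e$ is isomorphic in $\D(Z')$ to the ideal $\mathfrak n$ spanned by these other basis elements, and $e\nu_\sigma e$ corresponds to the inclusion $\mathfrak n\subset Z'$. Since $x_{n-2}\mathfrak n=0$, we get $x_{n-2}\cdot e\nu_\sigma e=0$.

Now consider the stable isomorphism
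\[
g=f\circ\nu_\sigma[-d]:\ R_{\Delta_n^{2(n-2)}\sigma}\cong R_\sigma[-d]\to Z.
\]
Its restriction is $ege=\lambda f'\circ(x_{n-2}\cdot e\nu_\sigma e)[-d]=0$. The proposition follows from Corollary \ref{zero}.
\end{proof}

\section{Fractional Dehn Twist Coefficients and Right-Veering Braids}\label{veering}

View $B_n$ as the mapping class group of the disk with $n$ punctures. A braid is right-veering if it moves no arc from the boundary to a puncture strictly to the left; see \cite{BG}. Call a word $\sigma_i$-positive if it contains $\sigma_i$ but not $\sigma_i^{-1}$, and $\sigma_i$-negative if it contains $\sigma_i^{-1}$ but not $\sigma_i$. We need the following known facts.
\begin{enumerate}
\item[(B1)] (Dehornoy \cite{De}.) Every $n$-braid has a word that is $\sigma_{n-1}$-positive, is $\sigma_{n-1}$-negative, or lies in $B_{n-1}$.
\item[(B2)] (Malyutin \cite{Ma}.) $\FD$ is a conjugacy invariant, and $\FD(\Delta_n^{2m}\beta)=m+\FD(\beta)$. If, for some $i$, a word for $\beta$ contains $r$ letters $\sigma_i$ and $s$ letters $\sigma_i^{-1}$, then $-s\leq\FD(\beta)\leq r$.
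\item[(B3)] (\cite{FGRRW}; see also \cite{BG}.) A braid fails to be right-veering if and only if it is conjugate to a $\sigma_1$-negative word.
\end{enumerate}
Conjugation by the half twist exchanges $\sigma_1$ and $\sigma_{n-1}$, so either of them may be used in (B1) and (B3). By (B2) and (B3), a braid with $\FD>0$ is right-veering. By (B2),
\begin{equation}\label{fd}
\FD(\Delta_n^{2m}\beta)=m\qquad\text{for all }\beta\in B_{n-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{bound}]
Suppose that $\FD(\beta)>n-2$. Then $\Delta_n^{-2(n-2)}\beta$ has positive fractional Dehn twist coefficient. By (B1) and (B2), it has a $\sigma_{n-1}$-positive word, so
\[
\beta=\Delta_n^{2(n-2)}\beta_0\sigma_{n-1}\beta_1\sigma_{n-1}\cdots\sigma_{n-1}\beta_s
\]
with $s\geq1$ and $\beta_i\in B_{n-1}$. Deleting all but the first of the displayed letters $\sigma_{n-1}$, we get a conjugate of $\Delta_n^{2(n-2)}\sigma_{n-1}(\beta_1\cdots\beta_s\beta_0)$. This braid has $\kappa>2$ by Proposition \ref{extra}. By Corollary \ref{monoid}, $\kappa(\beta)>2$.

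For the examples, take $a=n-1$. Condition \eqref{star} holds for $1\leq m\leq n-3$ over every field, and for $m=n-2$ if $n-1=0$ in $\F$. For these $m$ and large $k$, the braid $\Delta_n^{2m}\Delta_{n-1}^{-2k}$ has $\kappa=2$ by Theorem \ref{family}, and $\FD=m$ by \eqref{fd}. This leaves only the value $n-3=0$ for $n=3$. It is attained by $\sigma_1^{-1}$, by the next lemma.
\end{proof}

The following is the known direction of Theorem \ref{detect}. We recall the argument to make clear that it works over any field.

\begin{lemma}[\cite{BG,HS}]\label{left}
If $\beta$ is not right-veering, then $\kappa(\beta)=2$.
\end{lemma}

\begin{proof}
By (B3) and Corollary \ref{monoid}, we may assume that $\beta$ is given by a $\sigma_1$-negative word. Give one letter $\sigma_1^{-1}$ the cup-cap smoothing and all other letters the oriented smoothing, and label all circles by $x$. This generator lies in $\fil_{2-n}$. The component of its differential at the chosen letter is $\pm\psi(\beta)$. Every other component comes from a letter $\sigma_i$ with $i\geq2$. It merges two circles labeled $x$, and so is zero.
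\end{proof}

\begin{proof}[Proof of Theorem \ref{detect}]
By Lemma \ref{left}, the question is whether all right-veering braids have $\kappa>2$.

If $n\geq4$, or if $n=3$ and $p=2$, then Theorem \ref{bound} gives a braid with $\kappa=2$ and $\FD\geq1$. This braid is right-veering.

If $n=2$, the right-veering braids are the $\sigma_1^j$ with $j\geq0$, and these have $\kappa>2$ by Corollary \ref{monoid}.

Let $n=3$ and $p\neq2$, and let $\beta$ be right-veering. By Murasugi's classification \cite{Mu}, $\beta$ is conjugate to $\Delta_3^{2d}u$, where $d\in\mathbb Z$ and $u$ is one of the following words:
\begin{enumerate}
\item[(i)] $\sigma_1\sigma_2^{-a_1}\cdots\sigma_1\sigma_2^{-a_s}$, where all $a_i\geq0$ and some $a_i>0$;
\item[(ii)] $\sigma_2^j$, where $j\in\mathbb Z$;
\item[(iii)] $\sigma_1^{-j}\sigma_2^{-1}$, where $j\in\{1,2,3\}$.
\end{enumerate}
If $d\leq0$, then $\Delta_3^{2d}u$ has a $\sigma_1$-negative or a $\sigma_2$-negative word, unless it equals $\sigma_2^j$ with $j\geq0$. By (B3), only this last case can occur, and then $\kappa(\beta)>2$.

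Let $d\geq1$. In cases (i) and (ii), $\Delta_3^{2d}u$ is obtained by inserting positive generators into $\Delta_3^2\sigma_2^{-k}$ for some $k\geq0$. The latter braid is conjugate to $\Delta_3^2\sigma_1^{-k}$. Condition \eqref{star} fails for $(n,a,m)=(3,2,1)$ because $p\neq2$, so $\kappa(\Delta_3^2\sigma_1^{-k})>2$ by Theorem \ref{family}. In case (iii), $\Delta_3^{2d}u$ is obtained by inserting positive generators into
\[
\Delta_3^2\sigma_1^{-3}\sigma_2^{-1}=\sigma_2\sigma_1^2\sigma_2\sigma_1^{-1}\sigma_2^{-1},
\]
which is conjugate to $\sigma_1\sigma_2$. In all cases, Corollary \ref{monoid} gives $\kappa(\beta)>2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{knots}]
Let
\[
\beta=\Delta_n^{2(n-3)}\Delta_{n-1}^{-2(n-2)}\sigma_1^{-1}\sigma_2^{-1}\cdots\sigma_{n-1}^{-1}.
\]
Its permutation is an $n$-cycle, so its closure is a knot. Since $(n-2)^2>(n-3)(n-1)$, Theorem \ref{family} and Corollary \ref{monoid} give $\kappa(\beta)=2$ over every field. By (B2), $\FD(\beta)\geq n-4>0$. So $\beta$ is right-veering.
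\end{proof}

\end{document}
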